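# How Fast Do Compact Stars Go Bald? Sharp Rates for All Multipoles at Any Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multipole moments of a black hole are fixed by its mass and spin, whereas those of a star depend on its matter. In a slowly rotating toy model, Yagi and Yunes found that three low moments tend to their black hole values as the compactness $C$ tends to $1/2$, and they proved this for the current dipole. We prove convergence for all mass and current moments, at any spin and for any interior, under explicit nondegeneracy conditions on the stellar surface. No perturbative expansion is used. With $C$ defined through the Hawking mass, the deviations from Kerr are $O(\sqrt{1-2C})$, and they are $O(1-2C)$ if the tidal field at the surface stays bounded. Neither exponent can be raised. A bound that also involves the surface redshift holds uniformly up to extremal spin.

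## I. Introduction

*Bald black holes.* An isolated stationary black hole is a Kerr black hole [1]. Its Geroch–Hansen moments are $M_\ell+iS_\ell=M^{\ell+1}(i\chi)^\ell$, where $M$ is the mass, $J$ the angular momentum and $\chi=J/M^2$ [2]. The hair of any other axisymmetric body can therefore be measured by

$$
\Delta_\ell=\left|\frac{M_\ell+iS_\ell}{M^{\ell+1}}-(i\chi)^\ell\right|,\qquad \ell\ge2. \tag{1}
$$

*Balding stars.* Neutron stars obey approximate relations of a similar kind, with the quadrupole as a third parameter [3]. Yagi and Yunes [4,5] connected the two sets of relations using incompressible stars with anisotropic pressure, expanded to third order in spin. They found numerically that $S_1$, $M_2$ and $S_3$ approach their black hole values like $(1-2C)^k$, with $k$ roughly between 1 and 2 at strong anisotropy. They proved this for $S_1$, at first order in spin and for one value of the anisotropy. Other models have since been studied [6–8].

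*Must a star go bald, and how fast?* Model-independent answers have been partial. Raposo, Pani and Emparan [9] expanded around Schwarzschild. They conjectured that moderate surface curvature forces $\Delta_\ell$ to vanish at least linearly in the black hole limit, or logarithmically for spin-induced moments. Barceló, Carballo-Rubio and Liberati [10] obtained the linear rate for static, nearly spherical bodies, and static axisymmetric bodies were studied in [11]. Meinel [12] characterized the black hole limit of rotating perfect fluids, which is always extremal. Work on rotating quasi-black holes [13] assumes horizon-like behavior at the surface. To our knowledge, no bound on $\Delta_\ell$ has been published for general spin in the nonlinear theory.

We here prove such bounds. We first express all the moments through an ordinary differential equation along one meridian of the star. This step uses the Belinski–Zakharov linear system [14], which has been integrated along horizons to construct the Kerr solution [15] and along the surfaces of static bodies to compute their moments [16]. Our contribution is a stability estimate for this equation, together with a proof that its error terms are controlled by the compactness. We then exhibit stars that attain the resulting rates.

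## II. Rotating Compact Stars

We use only the exterior of the star. It is a stationary, axisymmetric, asymptotically flat vacuum spacetime with $M>0$ and metric

$$
g=-N^2dt^2+B^2(d\phi-\omega\,dt)^2+q. \tag{2}
$$

Here $N>0$, and $q$ is the metric of the two-dimensional orbit space. Each time slice is $\mathbb R^3$ minus a ball, and $g$ is smooth on the axis and up to the stellar surface $\mathcal S$. Ergoregions are allowed, and equatorial symmetry is not assumed. We use geometric units with $M=1$.

Let $s\in[0,L]$ be arclength along a meridian of $\mathcal S$, from the south pole to the north pole, and let $n$ be the outward unit normal. Subscripts $s$ and $n$ denote components of one-forms and derivatives of functions. Put

$$
\kappa=N_n,\qquad b=\frac{B_n}{B},\qquad w=\frac{B}{2N}\,d\omega .
$$

The Komar integrals then read

$$
4\pi M=\oint(\kappa-\omega Bw_n)\,dA,\qquad 8\pi J=-\oint Bw_n\,dA,
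$$

with $dA=2\pi B\,ds$. We write $K$ for the Gauss curvature of $\mathcal S$, $H$ for the sum of its principal curvatures, and $\|\cdot\|$ for the norm of $L^2(dA)$.

We define the compactness $C$ as the Hawking mass of $\mathcal S$ divided by its areal radius. Two numbers measure the distance from the black hole limit:

$$
h=\sqrt{1-2C}=\frac{\|H\|}{\sqrt{16\pi}},\qquad \epsilon=\max_{\mathcal S}N. \tag{3}
$$

For a spherical star of radius $R$, one has $C=M/R$ and $\epsilon=h$.

Given $\Lambda\ge1$, we call the star *$\Lambda$-regular* if, on $\mathcal S$,

$$
\begin{gathered}
\Lambda^{-1}\le L\le\Lambda,\qquad K\ge-\Lambda,\qquad B\ge\Lambda^{-1}\min(s,L-s),\\
N\le1,\qquad |\kappa|,\ |\omega|,\ |w_n|\le\Lambda .
\end{gathered} \tag{4}
$$

The first line prevents the shape from degenerating. The second bounds the surface densities of Komar mass and angular momentum. Since $\Lambda$ may be large, closeness to Kerr is not assumed. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\Lambda$ and on the order of the moment or series coefficient concerned.

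To state bounds in terms of $C$ alone, we also use the condition

$$
\oint\left[\varphi_s^2+(K-w_n^2)\varphi^2\right]dA\ge\Lambda^{-1}\|\varphi\|^2
\quad\text{for all axisymmetric }\varphi. \tag{5}
$$

This is the analogue of strict stability for a horizon [17]. It holds, for example, if $K-w_n^2\ge1/\Lambda$.

**Theorem 1.** *A $\Lambda$-regular star with $\epsilon h\le1$ satisfies, for every $\ell$,*

$$
\Delta_\ell\lesssim\sqrt{\epsilon(\epsilon+h)}. \tag{6}
$$

*If $C\ge0$ and (5) holds, then also*

$$
\Delta_\ell\lesssim\sqrt{1-2C}. \tag{7}
$$

For the second result, let $e_0=N^{-1}(\partial_t+\omega\partial_\phi)$ and $e_3=B^{-1}\partial_\phi$.

**Theorem 2.** *Suppose that a $\Lambda$-regular star satisfies, on $\mathcal S$,*

$$
\kappa\ge\Lambda^{-1},\qquad |w_n|,\ |N_s/N|\le\Lambda B,\qquad |R_{0303}|,\ |R_{03ns}|\le\Lambda. \tag{8}
$$

*If $\epsilon$ is below a threshold depending only on $\Lambda$, then $\Delta_\ell\lesssim\epsilon^2$ for every $\ell$. If (5) also holds, then $\Delta_\ell\lesssim1-2C$.*

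The factor $B$ in (8) reflects that $w_n$ and $N_s$ vanish at the poles of any smooth star.

**Corollary.** *Let $\delta_*$ be whichever of these four bounds applies. Let the matter at $s=L/2$ move on a timelike circle with angular velocity $\Omega$. Then*

$$
|\chi|\le1+O(\delta_*),\qquad \chi=\frac{4\Omega}{1+4\Omega^2}+O(\delta_*+\epsilon). \tag{9}
$$

With $M$ restored, the limiting relation is $J/\Omega=4M^3/(1+4M^2\Omega^2)$. This extends the limit $J/\Omega\to4M^3$ of [4] to finite spin.

## III. Reading the Hair off the Stellar Surface

### A. Moments and axis data

Let $G$ be the Gram matrix of $(\partial_t,\partial_\phi)$, and put $\rho=NB=\sqrt{-\det G}$ and $A=G^{-1}dG$. Orient the orbit space so that its Hodge star obeys $(*\alpha)_s=\alpha_n$. The vacuum equations give $d(\rho*A)=0$. Taking the trace shows that $dz=*d\rho$ defines a function $z$. We fix its constant so that $z=\pm z_0$ at the north and south poles, which we label $\pm$.

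Where $f=-g_{tt}$ is positive, write

$$
G=U(\beta)\,{\rm diag}(-f,\rho^2/f)\,U(\beta)^T,\qquad U(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
$$

The twist potential is defined by $d\psi=\rho*A_{21}$, or equivalently $d\beta=\rho f^{-2}*d\psi$. On the axis, $f=N^2>0$ and $\beta=0$. Define $\xi$ by $f-i\psi=(1-\xi)/(1+\xi)$, and set

$$
E=\frac1f\begin{pmatrix}f^2+\psi^2&\psi\\ \psi&1\end{pmatrix}
=\frac1{1-|\xi|^2}\begin{pmatrix}|1-\xi|^2&2\,{\rm Im}\,\xi\\ 2\,{\rm Im}\,\xi&|1+\xi|^2\end{pmatrix}. \tag{10}
$$

We use asymptotic flatness in its standard form. Far from the star, $(\rho,z)$ are coordinates, $E\to1$, and $dE$ falls off like $(\rho^2+z^2)^{-1}$. On the northern axis,

$$
\xi=\sum_{j\ge0}m_jz^{-j-1},\qquad m_0=1,\qquad {\rm Im}\,m_1=\chi .
$$

Each moment $M_\ell+iS_\ell$ about the center of mass is a universal polynomial in $m_j$ and $\bar m_j$ with $j\le\ell$ [18]. For Kerr, $m_j=(i\chi)^j$. It therefore suffices to bound $\chi$ and to estimate $m_j-(i\chi)^j$.

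### B. Transport along a meridian

For large real $\zeta$, write $\zeta-z+i\rho=re^{i\vartheta}$ with $0\le\vartheta\le\pi$. Define the function $\mu$ and the operator $D$ on one-forms by

$$
\mu=r+\zeta-z,\qquad D=\tfrac12(1-\cos\vartheta-\sin\vartheta\,*)=\frac{1}{2r}\Big(\frac{\rho^2}{\mu}-\rho\,*\Big).
$$

Direct calculation gives

$$
d\vartheta=*d\ln r,\qquad \mu D*=\rho(1-D),\qquad d\ln\mu=2D\,d\ln\rho. \tag{11}
$$

With $p_1=(1-\cos\vartheta)/2$ and $p_2=1/(2r)$, the field equation implies

$$
d(DA)+DA\wedge DA=(dp_1+\rho*dp_2)\wedge A+(p_1^2-p_1+\rho^2p_2^2)\,A\wedge A=0 .
$$

Hence $\Psi^{-1}d\Psi=DA$ has a solution on the simply connected set $\rho>0$. This is the linear system of [14].

We have $f>0$ on a connected neighborhood of the axis and infinity. There we make the gauge change of Kramer–Neugebauer type (see [19])

$$
\Psi_1=\Psi\,U(-\beta)^T,\qquad \Phi=\Psi_1\,{\rm diag}(1,\mu^{-1})\,U(\psi).
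$$

The first step gives

$$
\Psi_1^{-1}d\Psi_1=\begin{pmatrix}D\,d\ln f&-(1-D)d\beta\\ -f^2\rho^{-2}D\,d\beta&d\ln\mu-D\,d\ln f\end{pmatrix}.
$$

By (11), the off-diagonal entries are $\mu f^{-2}D\,d\psi$ and $-\mu^{-1}(1-D)d\psi$. Therefore

$$
\Phi^{-1}d\Phi=U(-\psi)\begin{pmatrix}D\,d\ln f&f^{-2}D\,d\psi\\ D\,d\psi&-D\,d\ln f\end{pmatrix}U(\psi)=D(E^{-1}dE).
$$

The right side is locally bounded and decays quadratically. So $\Phi$ extends continuously to the axis and has an invertible limit at infinity, which we normalize to 1.

On the axis, $D=0$ where $z<\zeta$ and $D=1$ where $z>\zeta$. Thus $\Phi=1$ on the southern axis. On the northern axis, $\Phi=E(z)$ above $z=\zeta$, and $\Phi$ is constant below that point. The values at the poles are consequently $\Phi_-=1$ and $\Phi_+=E(\zeta)$.

Now let $\omega_0=\omega(L/2)$, and pass to a frame rotating at that rate:

$$
\hat A=U(-\omega_0)AU(\omega_0),\qquad X=\Psi\,U(\omega_0)\,{\rm diag}(\mu^{-1},1).
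$$

Since ${\rm tr}\,\hat A=2\,d\ln\rho$, Eq. (11) gives

$$
X^{-1}dX=\begin{pmatrix}-D\hat A_{22}&\mu D\hat A_{12}\\ \mu^{-1}D\hat A_{21}&D\hat A_{22}\end{pmatrix}. \tag{12}
$$

Let $T(\zeta)=X_-^{-1}X_+$ be the transport matrix of (12) along the meridian. Inserting the values at the poles gives the exact relation

$$
W(\zeta):=U(\psi_-)E(\zeta)U(-\psi_+)=Z_-T(\zeta)Z_+^{-1}, \tag{13}
$$

where

$$
Z_\pm=\begin{pmatrix}\mu_\pm^{-1}&0\\ \omega_0&\mu_\pm\end{pmatrix},\qquad \mu_\pm=2(\zeta\mp z_0).
$$

### C. The stability estimate

Put $\sigma_1=Nb$ and $\sigma_2=Nw_s$, and define

$$
\delta=\int_0^LN^2ds+\|\sigma_1\|+\|\sigma_2\|. \tag{14}
$$

**Proposition.** *If a $\Lambda$-regular star has $\delta\lesssim1$ and $\|N_s\|\lesssim1$, then*

$$
\Delta_\ell\lesssim\delta,\qquad \chi^2+z_0^2=1+O(\delta),\qquad \chi=\frac{4\omega_0}{1+4\omega_0^2}+O(\delta).
$$

*Proof. Step 1: bounds on the surface.* We have $B_{ss}=-KB\le\Lambda B$, with $B_s(0)=1$ and $B_s(L)=-1$. Comparison from each pole gives $B\lesssim\min(s,L-s)$. Integrating the inequality from each pole then gives $|B_s|\lesssim1$. Since $z_s=\rho_n=B(\kappa+\sigma_1)$, we also have $|z|+\rho\lesssim1$ on $\mathcal S$.

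Let $\bar\omega=\omega-\omega_0$ and $u=B\bar\omega$. Then

$$
\sup|u|+\|\bar\omega\|\lesssim\|\sigma_2\|. \tag{15}
$$

To see this, note that $\omega_s=2\sigma_2/B$. For $s\le L/2$, the Cauchy–Schwarz inequality gives

$$
|\bar\omega(s)|\lesssim\|\sigma_2\|\Big(\int_s^{L/2}B^{-3}ds'\Big)^{1/2}\lesssim\frac{\|\sigma_2\|}{s}.
$$

On the same interval, $\int s\bar\omega^2ds=-\int s^2\bar\omega\,\omega_s\,ds$, so $\int s\bar\omega^2ds\le\int s^3\omega_s^2\,ds\lesssim\|\sigma_2\|^2$. The other hemisphere is treated identically.

*Step 2: the transport matrix.* From (2),

$$
\hat A=U(\bar\omega)\begin{pmatrix}2\,d\ln N&(B/N)^2d\omega\\ -d\omega&2\,d\ln B\end{pmatrix}U(-\bar\omega). \tag{16}
$$

The six combinations that enter (12) along the meridian are

$$
\begin{aligned}
\rho(\hat A_{12})_n&=2B^2w_n,\\
\rho^2(\hat A_{12})_s&=2B^3\sigma_2,\\
\rho(\hat A_{22})_n&=2B(\sigma_1+uw_n),\\
\rho^2(\hat A_{22})_s&=2B(N^2B_s+Bu\sigma_2),\\
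\rho(\hat A_{21})_n&=2u(\kappa-\sigma_1)-2(N^2+u^2)w_n,\\
\rho^2(\hat A_{21})_s&=2uN(BN_s-NB_s)-2B(N^2+u^2)\sigma_2 .
\end{aligned}
$$

By (4) and (15), all but the first have norm $O(\delta)$ in $L^1(ds)$. For the term $u\sigma_1$, use $\int|u\sigma_1|\,ds\lesssim\|\bar\omega\|\,\|\sigma_1\|$.

Fix a radius $\zeta_0\lesssim1$ exceeding $1+4\max_{\mathcal S}(|z|+\rho)$. On the meridian, $r$ and $\mu$ extend holomorphically to complex $|\zeta|\ge\zeta_0$, with moduli comparable to $|\zeta|$. So $T$ is holomorphic and bounded there.

Because $\mu/r=2-\rho^2/(r\mu)$, the coefficient matrix in (12) equals

$$
\begin{pmatrix}0&-2B^2w_n\\0&0\end{pmatrix}ds
$$

up to an error $O(\delta)$ in $L^1$. Grönwall's inequality and the Komar integral for $J$ yield

$$
T=\begin{pmatrix}1&8\chi\\0&1\end{pmatrix}+O(\delta),\qquad |\chi|\lesssim1 .
$$

On $|\zeta|=\zeta_0$, Eq. (13) becomes $W=W^0+O(\delta)$, with

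$$
W^0=\begin{pmatrix}\dfrac{\mu_+-8\chi\omega_0}{\mu_-}&\dfrac{8\chi}{\mu_+\mu_-}\\[3mm] -4\omega_0(z_0+2\chi\omega_0)&\dfrac{\mu_-+8\chi\omega_0}{\mu_+}\end{pmatrix}. \tag{17}
$$

The function $W$ has at most a pole at infinity and a finite limit along the real axis, so it is holomorphic at infinity. By Cauchy's estimates, its Laurent coefficients are $O(1)$ and differ from those of $W^0$ by $O(\delta)$.

*Step 3: the moments.* The constants $\psi_\pm$ must be bounded first. From (10) and (13),

$$
\begin{aligned}
W_{21}={}&(\psi_--\psi_+)-\frac{2(\psi_-+\psi_+)}{\zeta}\\
&+\frac{2}{\zeta^2}\Big[\psi_--\psi_+-(\psi_-+\psi_+)\,{\rm Re}\,m_1+\chi(1-\psi_-\psi_+)\Big]+\cdots .
\end{aligned} \tag{18}
$$

The first two coefficients show that $|\psi_\pm|\lesssim1$.

Let $P=\zeta^2-z_0^2$. Since $PW^0$ is a polynomial, the coefficients of all negative powers of $\zeta$ in $PE$ are $O(\delta)$. Its other coefficients are $O(1)$. For real $\zeta$, consider

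$$
\begin{aligned}
\mathcal U&=\tfrac14(E_{11}+E_{22}-2)=\frac{|\xi|^2}{1-|\xi|^2},\\
\mathcal V&=\tfrac14(E_{22}-E_{11}-2iE_{12})=\frac{\bar\xi}{1-|\xi|^2}.
\end{aligned}
$$

The polynomial parts of $P\mathcal U$ and $P\mathcal V$ are $1$ and $\zeta+\bar m_1$. Hence $|m_1|\lesssim1$ and, coefficient by coefficient,

$$
\xi=\frac{P\mathcal U}{P\mathcal V}=\frac1{\zeta+\bar m_1}+O(\delta).
$$

That is, $m_j=(-\bar m_1)^j+O(\delta)$. The case $j=1$ gives ${\rm Re}\,m_1=O(\delta)$. So $m_j=(i\chi)^j+O(\delta)$ for every $j$, which proves $\Delta_\ell\lesssim\delta$.

*Step 4: the spin.* Coefficientwise, we now have $P\mathcal U=(\zeta^2-z_0^2)/(\zeta^2+\chi^2-1)+O(\delta)$. The $\zeta^{-2}$ coefficient gives $\chi^2+z_0^2=1+O(\delta)$.

Comparing $W_{22}=1+2/\zeta+\cdots$ with (17) gives the Smarr relation $z_0+2\chi\omega_0=1+O(\delta)$. Thus $W_{21}=-4\omega_0+O(\delta)$. The first two coefficients of (18) give $\psi_\pm=\pm2\omega_0+O(\delta)$. The third then gives $\chi(1+4\omega_0^2)=4\omega_0+O(\delta)$. ∎

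## IV. Reaching the Black Hole Limit

It remains to bound $\delta$. By (16), the matrix $\frac12G^{-1}dG$, written in the frame $(e_0,e_3)$, is

$$
\Sigma=\begin{pmatrix}d\ln N&w\\-w&d\ln B\end{pmatrix}.
$$

*Proof of Theorem 1.* The world tube of $\mathcal S$ has shape operator $\Pi=\Sigma_n\oplus(H-b)$. Its scalar curvature is

$$
-2\partial_s{\rm tr}\,\Sigma_s-({\rm tr}\,\Sigma_s)^2-{\rm tr}\,\Sigma_s^2=2\Big(K-\frac{\nabla^2N}{N}+w_s^2\Big),
$$

where $\nabla^2$ is the Laplacian of $\mathcal S$. In vacuum, the Gauss equation equates this to $({\rm tr}\,\Pi)^2-{\rm tr}\,\Pi^2$, so

$$
K-\frac{\nabla^2N}{N}+w_s^2=\frac{\kappa H}{N}+b(H-b)+w_n^2. \tag{19}
$$

As in Hawking's argument for horizons [20], we exploit the signs of the squares. Multiply by $N^2$, integrate over $\mathcal S$, and use $bH\le(b^2+H^2)/2$:

$$
\|N_s\|^2+\oint(K-w_n^2)N^2dA+\tfrac12\|\sigma_1\|^2+\|\sigma_2\|^2\le\Lambda\|N\|\,\|H\|+\tfrac12\|NH\|^2. \tag{20}
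$$

By (4), $K-w_n^2$ is bounded below. With $N\le\epsilon$ and $\epsilon h\le1$, we obtain

$$
\|N_s\|^2+\|\sigma_1\|^2+\|\sigma_2\|^2\lesssim\epsilon^2+\epsilon h .
$$

Thus $\delta\lesssim\sqrt{\epsilon(\epsilon+h)}$, and the Proposition gives (6).

If (5) holds, then (20) and $N\le1$ give $\|N\|^2\lesssim h\|N\|+h^2$. Hence

$$
\|N\|\lesssim h. \tag{21}
$$

Returning to (20), we find $\|N_s\|+\|\sigma_1\|+\|\sigma_2\|\lesssim h$. Integration by parts gives

$$
\int_0^{L/2}N^2ds=\int_0^{L/2}s\Big[\frac4LN^2-2\Big(1-\frac{2s}{L}\Big)NN_s\Big]ds\lesssim h^2,
$$

and likewise on the other hemisphere. For $h\le1$, this shows $\delta\lesssim h$, which proves (7). ∎

*Proof of Theorem 2.* The orbits of $(\partial_t,\partial_\phi)$ are flat, have flat normal bundle, and have shape operators $\Sigma_n$ and $\Sigma_s$. Their Gauss and Ricci equations give

$$
\begin{aligned}
|R_{0303}|&=|\det\Sigma_n+\det\Sigma_s|=\Big|\frac{\kappa b}{N}+\frac{N_sB_s}{NB}+w_n^2+w_s^2\Big|,\\
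|R_{03ns}|&=\big|[\Sigma_n,\Sigma_s]_{12}\big|=\Big|\Big(\frac\kappa N-b\Big)w_s-\Big(\frac{N_s}{N}-\frac{B_s}{B}\Big)w_n\Big| .
\end{aligned}
$$

Using (8) and $|B_s|\lesssim1$, we get

$$
\frac{\kappa b}{N}+w_s^2=O(1),\qquad \Big(\frac\kappa N-b\Big)w_s=O(1).
$$

The first relation bounds $b$ from above by a multiple of $\epsilon$. For small $\epsilon$, it follows that $\kappa/N-b\ge1/(2\Lambda\epsilon)$. The second relation then gives $|w_s|\lesssim\epsilon$, and the first gives $|b|\lesssim\epsilon$.

Hence $\delta\lesssim\epsilon^2$. Since (8) also gives $\|N_s\|\lesssim1$, the Proposition applies. Finally, $|N_s/N|\lesssim1$ implies $\epsilon\lesssim\|N\|$, so under (5), Eq. (21) yields $\epsilon^2\lesssim1-2C$. ∎

*Proof of the Corollary.* Timelike motion requires $|\Omega-\omega_0|<N/B\lesssim\epsilon$ at $s=L/2$. Insert this into the Proposition. ∎

The hypotheses can be met at every black hole spin. Boyer–Lindquist spheres approaching a Kerr horizon satisfy (4) uniformly for $|\chi|\le1$, and they satisfy (8) for each $|\chi|<1$. In the latter case, $\kappa H/N$ has a positive limit while $b,H,w_s\to0$. Equation (19) then makes $N$ a strict positive supersolution of $-\nabla^2+K-w_n^2$, which implies (5).

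## V. Stars That Attain the Scaling Exponents

Consider the Zipoy–Voorhees vacuum [21] with unit mass and parameter $\gamma=1-\lambda$. It has $\omega=0$ and

$$
N=\Big(\frac{x-1}{x+1}\Big)^{\gamma/2},\qquad B=a\sin\theta,\qquad q=a^2F\Big(\frac{dx^2}{\eta^2}+d\theta^2\Big),
$$

where $\eta^2=x^2-1$, $a=\eta/(\gamma N)$ and $F=(1+\sin^2\theta/\eta^2)^{1-\gamma^2}$. Its quadrupole moment gives $\Delta_2=(\gamma^{-2}-1)/3$.

Take $\mathcal S$ at constant $x$, and let $\eta\to0$ with $0<\lambda\le1/|\ln\eta|$. Write $\asymp$ for equality up to positive factors bounded above and below. Then $\epsilon\asymp\eta$, $a\asymp F\asymp1$ and $\Delta_2\asymp\lambda$. With $y=(1-\gamma^2)/(\eta^2+\sin^2\theta)$, differentiation gives

$$
\kappa=\frac{\gamma N}{a\eta\sqrt F},\qquad b=\frac{x-\gamma}{a\eta\sqrt F},\qquad K=\frac{1+y\cos^2\theta}{a^2F},
$$

$$
H=\frac{\lambda^2+(1+\gamma^2)(x-1)+x\eta^2y}{a\eta\sqrt F}.
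$$

So $\kappa\asymp1$ and $K\gtrsim1$, and (4) and (5) hold with one fixed $\Lambda$. Since $\|\eta y\|\asymp\lambda$, we find $h\asymp\eta+\lambda^2/\eta$. There are three consequences.

1. For $\eta\le\lambda\le1/|\ln\eta|$, we have $\Delta_2\asymp\sqrt{\epsilon(\epsilon+h)}$. The bound (6) is attained throughout this range, which includes logarithmic decay in $\epsilon$.
2. For $\lambda=\eta$, we have $\Delta_2\asymp\sqrt{1-2C}$. The exponent in (7) is optimal.
3. For $\lambda=\eta^2$, we have $|R_{0303}|=\kappa b/N\asymp1$ and $R_{03ns}=0$, so (8) holds. Here $\Delta_2\asymp\epsilon^2\asymp1-2C$, and Theorem 2 is optimal.

For $\lambda\le\eta$, these exteriors have sources with positive energy and pressure. Since $|B_s|\le1$, the surface embeds in Euclidean space, with principal curvatures $b_0$ and $K/b_0$, where

$$
b_0=\frac{\sqrt{1+(F-1)/\sin^2\theta}}{a\sqrt F},\qquad y\le\frac{F-1}{\sin^2\theta}\le\frac{1-\gamma^2}{\eta^2}.
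$$

It follows that $H\lesssim\sqrt\eta\,b_0$, and that the principal curvatures on both sides are $O(\eta^{-1/2})$.

Fill the interior with flat spacetime. The junction conditions [22] give a shell with energy density $(b_0+K/b_0-H)/8\pi$ and pressures $\kappa/(8\pi N)+O(\eta^{-1/2})$. All are positive for small $\eta$. Imposing the weak and strong energy conditions therefore improves neither exponent.

## VI. Discussion and Future Directions

The approach to the black hole relations seen in [4] is not special to one matter model, to slow rotation or to low multipoles. For regular stars obeying (5), every $\Delta_\ell$ has scaling exponent at least $1/2$, and at least 1 under (8). The second value is close to the quadrupole exponents, 1.08 to 1.32, reported in [4] for strongly anisotropic stars.

Theorem 2 also gives a nonperturbative bound of the kind conjectured in [9], with no logarithmic term. Its curvature hypothesis concerns two frame components of the Riemann tensor, whereas [9] uses the Kretschmann scalar.

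Our hypotheses concern the surface, and we have not derived them from an equation of state. In particular, we have not checked them for the stars of [4], which were constructed only as a truncated series in spin. The quadratic law found there for $S_1$ is faster than our general bound and does not follow from it. We have shown optimality for the quadrupole at zero spin, and sharper bounds may hold for particular moments or particular kinds of matter.

Two extensions seem natural. One is to find conditions on the matter that imply (4). The other is to treat charged stars, since the Einstein–Maxwell equations have a similar linear system. Dropping axisymmetry would require a different method.
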